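\documentclass{llncs}
\usepackage{booktabs,amsmath,amssymb,tikz}
\def\calP{\mathcal{P}}
\def\calA{\mathcal{A}}
\newcommand{\Vis}{\mathit{Vis}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\seg}[1]{\overline{#1}}

\begin{document}

\title{Weak Visibility Queries in Simple Polygons,\\ One Window at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Chen and Wang showed that the weak visibility polygon of a query segment in a
simple $n$-gon can be reported in $O(k\log n)$ time after $O(n)$ preprocessing,
or in $O(k+\log n)$ time after $O(n^3)$ preprocessing, where $k$ is the output
size. We derive both theorems from one elementary lemma, which says that the
windows of a visibility polygon can be processed independently and in any
order. The proof also reduces a segment query to one point query and $O(k)$
lookups in a table of size $O(n^2)$. With a recent data structure for point
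queries, this gives $O(k+\log n)$ query time after $O(n^{2+\epsilon})$
preprocessing, answering a question of Chen and Wang.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\calP$ be a simple polygon with $n$ vertices. A point $p$ {\em sees} a
point $q$ if $\seg{pq}\subseteq\calP$, and a segment $s\subseteq\calP$ sees $q$
if some point of $s$ does. The points seen by $s$ form its {\em weak visibility
polygon} $\Vis(s)$, whose size we denote by $k$. In the {\em weak visibility
query problem}, $\calP$ is given in advance, and each query gives a segment $s$
and asks for $\Vis(s)$.

For one segment, $O(n)$ time suffices~\cite{GHLST}. Output-sensitive data
structures were given by Bose {\em et al.}~\cite{BLM}, Aronov {\em et
al.}~\cite{AGTZ}, and Nouri Bygi and Ghodsi~\cite{NG11}. Chen and
Wang~\cite{CW} improved these with two data structures, one of linear and one
of cubic size. A further quadratic-size solution appears in~\cite{NG15}.
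Table~\ref{tab:results} lists the bounds. For query {\em points}, Bhore {\em et
al.}~\cite{Bhore} recently reached optimal query time with subcubic
preprocessing.

\begin{table}[t]
\centering
\caption{Bounds for segment queries. Here $\kappa\le k$ is a parameter of the
query, and $\epsilon>0$ is any constant.}
\label{tab:results}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llll}
\toprule
Source & Preprocessing & Size & Query time\\
\midrule
\cite{BLM} & $O(n^3\log n)$ & $O(n^3)$ & $O(k\log n)$\\
\cite{AGTZ} & $O(n^2\log n)$ & $O(n^2)$ & $O(k\log^2 n)$\\
\cite{NG11} & $O(n^3\log n)$ & $O(n^3)$ & $O(k+\log n)$\\
\cite{NG15} & $O(n^2\log n)$ & $O(n^2)$ &
  $O(k+\log^2 n+\kappa\log^2\frac{n}{\kappa})$\\
\cite{CW}, Theorem~\ref{thm:first} & $O(n)$ & $O(n)$ & $O(k\log n)$\\
\cite{CW}, Theorem~\ref{thm:second} & $O(n^3)$ & $O(n^3)$ & $O(k+\log n)$\\
Corollary~\ref{cor:subcubic} & $O(n^{2+\epsilon})$ & $O(n^{2+\epsilon})$ &
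  $O(k+\log n)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Contributions}

We give a simpler proof of both results of Chen and Wang, with the same bounds,
assumptions, and output.

Like~\cite{AGTZ,BLM}, Chen and Wang move a viewpoint along $s$ and process the
changes in its view in the order in which they occur. Their work goes mainly
into finding the next change. The first data structure keeps two kinds of
candidate events in a priority queue, and relies on~\cite{AGTZ} for the
characterization and the number of these events. The second walks through the
visibility decomposition of $\calP$, and bounding the cost of the walk takes two
charging arguments and a zone theorem for chords of a polygon.

Our observation is that the order does not matter. We start with the list of
vertices and edges seen by one endpoint of $s$. Wherever the list skips a part
of the boundary, an edge $e$ stands next to a vertex $v$. The pair $e,v$ alone
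determines a vertex $w$, an edge $f$, and a chord $c$. If $c$ meets $s$, we
insert $w$ and $f$ between $e$ and $v$. If not, the whole skipped part is
invisible (Lemma~\ref{lem:gap}). Repeating this rule is the query algorithm of
both data structures. Since nothing is ever deleted, the rule is applied $O(k)$
times. Thus the event queue, the event analysis, and the charging arguments all
disappear. The zone theorem of~\cite{CW} is not needed either, and we do not
reprove it.

Several ingredients are known. Lemma~\ref{lem:rot} is essentially the
ray-rotating query of~\cite{CW}, and we include its proof. The vertex $w$ is the
{\em principal child} of $v$ in the sense of~\cite{AGTZ}, the chord $c$ is a
{\em critical constraint}, and Lemma~\ref{lem:gap}(a) is the familiar change of
view across such a constraint~\cite{BLM}. The earlier method closest in spirit is
that of~\cite{NG11}, which builds on~\cite{GHLST} and also avoids a moving
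viewpoint. It searches the shortest path trees of both endpoints, and prunes
them with turn information maintained over the visibility decomposition. In our
algorithm a single intersection test does the pruning.

Section~\ref{sec:pre} fixes notation and treats ray rotation.
Sections~\ref{sec:first} and~\ref{sec:second} give the two data structures, and
Section~\ref{sec:conclusions} closes with a remark.

\section{Preliminaries}
\label{sec:pre}

A point of $\calP$ is {\em generic} if it lies on no line through two vertices.
Let $s=\seg{ab}$ be the query segment. We make the general position assumptions
of~\cite{CW}: no three vertices are collinear, $a$ and $b$ are generic, and the
line through $s$ contains no vertex. Hence $s$ lies in the interior of $\calP$,
and all but finitely many of its points are generic.

We orient the boundary $\partial\calP$ counterclockwise. Each edge then has a
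{\em head} and has the interior on its left, and $w^+$ denotes the vertex after
$w$. The {\em elements} of $\calP$ are its vertices and its edges, where edges
exclude their endpoints. For a point or segment $X$, let $L(X)$ be the cyclic
list, in boundary order, of the elements of which $X$ sees at least one point.
The list $L(s)$ has length $O(k)$ and is the {\em combinatorial representation}
of $\Vis(s)$. As in~\cite{CW}, computing $\Vis(s)$ means reporting this list.

We use two basic facts. The first holds because $\calP$ has no holes, and the
second is the usual description of the view from a point (see,
e.g.,~\cite{AGTZ,BLM}).

\begin{description}
\item[(F1)] If the sides of a triangle lie in $\calP$, so does the triangle.
\item[(F2)] Let $p$ be generic. A ray turning counterclockwise about $p$ meets
the visible elements in the order of $L(p)$, with edges and vertices
alternating. Suppose an edge $e$ is followed in $L(p)$ by a vertex $v$ other
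than its head. Then both edges at $v$ lie to the left of the ray from $p$
through $v$, and this ray next hits $\partial\calP$ at a point $x\in e$. The
{\em window} $\seg{vx}$ cuts off from $p$ a {\em pocket} on its left, bounded by
the window and the part of $\partial\calP$ from $x$ to $v$.
\end{description}

We also use two standard data structures. Each is built in $O(n)$ time and
space (with the triangulation algorithm of~\cite{Ch}) and has query time
$O(\log n)$. {\em Ray shooting}~\cite{HS} returns the first boundary point hit
by a ray from a point of $\calP$, together with its element. A {\em shortest
path query}~\cite{GH} returns the first segment of the shortest path in $\calP$
between two given points.

\subsection{Rotating a Ray}

Let $z$ be a vertex or a generic point, and let $\seg{zx}$ be a segment through
the interior of $\calP$ that ends on an edge $e$. Slide its end from $x$ toward
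the head $u$ of $e$, so that the segment turns counterclockwise about $z$. Stop
at the first position $\seg{zx'}$ that contains a vertex $w\ne z$. This happens
at $x'=u$ at the latest, and $w$ is unique by general position. The boundary can
enter the moving segment only at a vertex, so the swept triangle $zxx'$ lies in
$\calP$.

If $w^+=z$, let $f$ be the edge from $w$ to $z$. Otherwise, let $f$ be the edge
hit by the rays from $z$ just counterclockwise of $w$. We write
$\rot(z,e)=(w,f)$.

\begin{lemma}\label{lem:rot}
The pair $\rot(z,e)$ does not depend on $x$. After $O(n)$ preprocessing, it can
be computed from $z$ and $e$ in $O(\log n)$ time.
\end{lemma}
\begin{proof}
We claim that $\seg{zw}$ is the first segment of the shortest path from $z$ to
$u$. This is clear if $w=u$. Otherwise the chord $\seg{wx'}$ separates $u$ from
$z$, so the path meets it. Up to that point the path is straight, because
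$\seg{zx'}\subseteq\calP$. It can leave this line only at a vertex, hence at
$w$. So one shortest path query finds $w$.

If $w^+=z$ or $w^+$ is to the left of the ray from $z$ through $w$, then $f$ is
the edge from $w$ to $w^+$. Otherwise, since that edge cannot enter the swept
triangle, $w=u$ and both edges at $w$ are to the right of the ray. The ray then
continues beyond $w$, and shooting it from $w$ finds $f$.
\qed
\end{proof}

\section{The First Data Structure}
\label{sec:first}

Consider a cyclic list of elements in boundary order in which edges and vertices
alternate. A {\em gap} is a pair of consecutive entries that are not
consecutive elements of $\partial\calP$. We describe gaps $(e,v)$ in which the
edge comes first. Gaps $(v,e)$ are their mirror images and are treated by
exchanging clockwise and counterclockwise. The following lemma, proved in
Section~\ref{sec:gapproof}, is the basis of both data structures.

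\begin{lemma}\label{lem:gap}
Let $(e,v)$ be a gap of $L(p)$ for a generic point $p\in s$. Let
$(w,f)=\rot(v,e)$, and let $c$ be the chord that starts at $v$, points directly
away from $w$, and ends where it first hits $\partial\calP$.
\begin{enumerate}
\item[(a)] If $c$ meets $s$, then $e,w,f,v$ are consecutive in $L(p')$ for some
generic $p'\in s$.
\item[(b)] If $c$ misses $s$, then $s$ sees no element that comes after $e$ and
before $v$ on $\partial\calP$.
\end{enumerate}
\end{lemma}

The query algorithm stores $L(a)$ in a doubly linked list $L$ and puts its gaps
on a stack. While the stack is nonempty, it pops a gap $(e,v)$ and {\em tests}
it as follows.

\begin{quote}
Find $w$, $f$, and $c$. If $c$ meets $s$, replace $e,v$ in $L$ by $e,w,f,v$, and
push those of the pairs $(e,w)$, $(w,f)$, $(f,v)$ that are gaps.
\end{quote}

The points $p$ and $p'$ occur only in the analysis and are never computed.

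\begin{lemma}\label{lem:alg}
The algorithm stops after $O(k)$ tests, with $L=L(s)$.
\end{lemma}
\begin{proof}
Any two consecutive entries of $L$ are consecutive in $L(p)$ for some generic
$p\in s$, which may depend on the pair. This is true initially with $p=a$, and
Lemma~\ref{lem:gap}(a) preserves it. Part (a) also shows that the inserted
elements are seen by $s$ and lie, in order, strictly between their two
neighbors on $\partial\calP$. So $L$ is always a sublist of $L(s)$. Hence there
are $O(k)$ initial gaps and $O(k)$ insertions, and each insertion pushes at
most three gaps. At the end, every gap of $L$ has failed its test, so by
Lemma~\ref{lem:gap}(b) no element of $L(s)$ is missing.
\qed
\end{proof}

The first data structure consists of the ray-shooting and shortest path
structures alone. A test takes $O(\log n)$ time: Lemma~\ref{lem:rot} gives $w$
and $f$, and one more ray shot gives $c$.

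To obtain $L(a)$, shoot two opposite rays from $a$. Since $a$ is generic, at
least one of them contains no vertex, and so hits an edge $e$. Compute
$(w,f)=\rot(a,e)$, report $e$ and $w$, and repeat with $f$ in place of $e$ until
the first edge returns. By (F2), this lists $L(a)$ in $O(\log n)$ time per
entry. We have proved the first result of~\cite{CW}.

\begin{theorem}\label{thm:first}
A simple polygon $\calP$ with $n$ vertices can be preprocessed in $O(n)$ time
and space so that $\Vis(s)$ is reported in $O(k\log n)$ time for every query
segment $s$ in $\calP$.
\end{theorem}

\subsection{Proving Lemma~\ref{lem:gap}}
\label{sec:gapproof}

Let $\seg{vx}$ and $Q$ be the window and the pocket given by (F2). Let
$\Delta=vxx'$ be the triangle swept in the definition of $\rot(v,e)$. Apply an
orientation-preserving affine map that puts $v$ at the origin, $x$ on the
positive horizontal axis, and $w$ and $x'$ on the positive vertical axis
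(Fig.~\ref{fig:gap}). Denote the vertical axis by $\ell$; the only vertices on
it are $v$ and $w$. The point $p$ is on the negative horizontal axis. The edges
at $v$ lie above the horizontal axis and avoid the interior of $\Delta$, so
neither goes to the right of $\ell$. The chord $c$ runs down $\ell$ from $v$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1,font=\small]
\fill[black!10] (0,0)--(2.4,0)--(0,2)--cycle;
\draw[thick] (3,-0.5)--(-0.6,2.5)--(-1.6,1.9)--(0,1.2)--(-1.7,1)--(0,0)
  --(-2.9,0.6)--(-2.8,-1.9)--(2.6,-1.9)--cycle;
\draw[dashed] (-1.8,0)--(2.4,0);
\draw[dashed] (0,0)--(0,2);
\draw (0,0)--(0,-1.9);
\draw[very thick] (-2.2,0.2)--(1.4,-1.6);
\draw[dotted,thick] (0.9,-1.35)--(-0.34,1.16);
\foreach \X/\Y in {0/0,2.4/0,0/2,0/1.2,-1.8/0,0/-0.9,0.9/-1.35,0.233/0,-0.34/1.16}
  \fill (\X,\Y) circle (1.3pt);
\node[below left] at (0,0) {$v$};
\node[above right] at (2.4,0) {$x$};
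\node[above right] at (0,2) {$x'$};
\node[right] at (0,1.2) {$w$};
\node[below left] at (-1.8,0) {$p$};
\node[below left] at (0,-0.9) {$q$};
\node[above right] at (0.9,-1.35) {$r$};
\node[above right] at (0.233,0) {$y$};
\node[below left] at (-0.34,1.16) {$t$};
\node[above right] at (1.3,0.92) {$e$};
\node[above] at (-1.3,1.03) {$f$};
\node[left] at (0,-1.55) {$c$};
\node[below left] at (-0.9,-0.45) {$s$};
\node at (0.9,0.6) {$\Delta$};
\end{tikzpicture}
\caption{A gap $(e,v)$ of $L(p)$. A point $r\in s$ that sees a skipped element
must lie below $v$ and not to its left. Then $\seg{pr}$ meets $c$.}
\label{fig:gap}
\end{figure}

\paragraph{Part (a).}
Let $c$ meet $s$ at $q$. Since $a$ and $b$ are generic, $s$ crosses $\ell$
there. Take a generic point $p'\in s$ to the right of $\ell$ and sufficiently
close to $q$. The thin triangle $p'qx'$ lies in $\calP$: its part above the
horizontal axis is in $\Delta$, and the rest runs along the right side of
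$\seg{qv}$, where there is no boundary. So $p'$ sees all of $\seg{vx'}$,
including $w$ and $v$.

Now turn a ray counterclockwise about $p'$, so that its crossing with $\ell$
descends from just above $w$ to $v$. Just before reaching $w$, the ray ends on
$e$ near $x'$, because either $w=x'$ or the open segment from $w$ to $x'$ is
interior to $\calP$. Between $w$ and $v$, the ray ends on $f$. This is immediate
if $f$ is the edge from $w$ to $v$. Otherwise, after crossing $\ell$ the ray
stays in the wedge with apex $v$ between $\ell$ and the extension of
$\seg{p'v}$. This wedge is as thin as we like, so by the definition of $f$ it is
unobstructed up to $f$. By (F2), $e,w,f,v$ are consecutive in $L(p')$.

\paragraph{Part (b).}
Suppose $r\in s$ sees a point $t$ of an element between $e$ and $v$. We show
that $c$ meets $s$. Note that $t\in Q$, and that $r\ne p$ because $(e,v)$ is a
gap of $L(p)$. The line through $s$ avoids $v$, so $s$ meets the horizontal axis
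only at $p$. Thus $s$ misses the window and lies outside $Q$. The segment from
$r$ to $t$ therefore enters $Q$ at a point $y\in\seg{vx}$, heading upward.

This segment cannot also head to the right. If it did, then after $y$ it would
remain in $\Delta\setminus\ell$ until it was stopped by $e$, whereas the only
element that meets $\Delta\setminus\ell$ is $e$ itself. Hence $r$ lies below the
horizontal axis, and on or to the right of $\ell$. It follows that
$\seg{pr}\subseteq s$ meets $\ell$ at a point $q$ below $v$.

The sides of the triangle $pry$ lie in $s$, $\seg{rt}$, and $\seg{px}$, so the
triangle lies in $\calP$ by (F1). It contains $v$ and $q$, and so
$\seg{vq}\subseteq\calP$. As $\ell$ has no vertex below $v$, this means that
$q\in c$.
\qed

\section{The Second Data Structure}
\label{sec:second}

We keep the query algorithm and speed up its two parts. The triple $(w,f,c)$
used in a test depends on the gap only, not on $s$. So we compute it in advance
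for every edge $e$, every vertex $v$, and both orders of the two, by the queries
described above. If these queries are undefined for a pair, its entry is left
blank; such a pair is never tested. The table takes $O(n^2\log n)$ time and
$O(n^2)$ space, and makes each test take constant time. Lemma~\ref{lem:alg} now
gives the following reduction.

\begin{lemma}\label{lem:reduction}
After $O(n^2\log n)$ preprocessing time, and with $O(n^2)$ space, $L(s)$ can be
computed from $L(a)$ in $O(k)$ time.
\end{lemma}

Only a point query remains. Chen and Wang obtain the next bound by speeding up
two steps of the construction in~\cite{BLM}. We give a direct proof in
Section~\ref{sec:pointproof}.

\begin{lemma}\label{lem:point}
After $O(n^3)$ preprocessing time and space, $L(p)$ can be reported in
$O(|L(p)|+\log n)$ time for every generic point $p$.
\end{lemma}

Since $|L(a)|=O(k)$, the two lemmas yield the second result of~\cite{CW}.

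\begin{theorem}\label{thm:second}
A simple polygon $\calP$ with $n$ vertices can be preprocessed in $O(n^3)$ time
and space so that $\Vis(s)$ is reported in $O(k+\log n)$ time for every query
segment $s$ in $\calP$.
\end{theorem}

Lemma~\ref{lem:reduction} works with any data structure for point queries. Bhore
{\em et al.}~\cite{Bhore} give one that is built in $O(n^{2+\epsilon})$ time and
space and reports $L(p)$ in $O(|L(p)|+\log n)$ time. Using it in place of
Lemma~\ref{lem:point} shows that subcubic preprocessing suffices for
$O(k+\log n)$ query time, which was left open in~\cite{CW}. The two theorems
above do not depend on~\cite{Bhore}.

\begin{corollary}\label{cor:subcubic}
For every constant $\epsilon>0$, Theorem~\ref{thm:second} holds with
$O(n^{2+\epsilon})$ preprocessing time and space.
\end{corollary}

\subsection{Proving Lemma~\ref{lem:point}}
\label{sec:pointproof}

Following an idea of~\cite{AGTZ}, we locate $p$ in an arrangement of $O(n)$
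lines. We store the answers in concatenation trees with shared subtrees, the
device known as ropes~\cite{BAP}. Three classical results are used.
\begin{itemize}
\item The visibility polygon of a vertex or of a closed edge can be computed in
$O(n)$ time. It is $\calP$ with disjoint pockets removed, each cut off by a
chord that lies on a line through two vertices~\cite{Ch,GHLST}.
\item An arrangement of $m$ lines can be built in $O(m^2)$ time~\cite{EOS}.
\item A triangulation or convex subdivision of size $N$ can be preprocessed in
$O(N)$ time and space for $O(\log N)$ time point location~\cite{EGS,Ki}.
\end{itemize}
Triangulate $\calP$, and prepare the triangulation for point location. It is
enough to handle the query points in one triangle $\tau$ with $O(n^2)$
preprocessing.

For each element $g$, compute the visibility polygon of its closure and clip it
to the interior of $\tau$, in $O(n)$ time. A chord that enters the interior of
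$\tau$ crosses it completely, and the chords bounding the pockets do not cross
each other. So the result is convex and has all its corners on $\partial\tau$,
which leaves room for at most six. If $g$ is an edge, clip also to the
half-plane on the left of $g$. (A generic point in this half-plane that sees an
endpoint of $g$ also sees nearby points of $g$.) We obtain a convex region
$R_g$, possibly empty, such that a generic point of $\tau$ sees $g$ if and only
if it lies in $R_g$. This region is bounded by at most seven lines, each through
two vertices.

Number the $2n$ elements in boundary order. For an interval $I$ of elements, let
$\calA(I)$ be the arrangement of the lines bounding the regions $R_g$ with
$g\in I$. We give each open face $\phi$ of $\calA(I)$ a pointer to a binary tree
whose leaves, from left to right, are the elements $g\in I$ with
$\phi\subseteq R_g$. If $|I|=1$, the tree is empty or a single leaf. Otherwise,
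split $I$ into halves $I_1,I_2$ and recurse. The face $\phi$ lies in one face
$\phi_j$ of $\calA(I_j)$ for $j=1,2$. If the trees of $\phi_1$ and $\phi_2$ are
both nonempty, create one node with pointers to them as its children. If one is
empty, let $\phi$ point to the other. No tree is copied.

We construct the arrangement for all $2n$ elements first. Each $\calA(I_j)$ is
then obtained from a copy of $\calA(I)$ by erasing the lines it does not need
and merging faces. This takes $O(|I|^2)$ time and identifies $\phi_j$ for every
$\phi$. The time and space therefore satisfy $T(m)=2T(m/2)+O(m^2)$, and total
$O(n^2)$. Preparing the full arrangement for point location also costs
$O(n^2)$.

A generic point $p$ lies on none of the lines. A query finds its triangle and
then its face in $O(\log n)$ time, and reads $L(p)$ from the leaves of the tree
of that face. Every internal node has two children, so the reading takes
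$O(|L(p)|)$ time.
\qed

\section{Conclusions}
\label{sec:conclusions}

Both theorems of Chen and Wang follow from one insertion rule, evaluated at
query time for the first and tabulated for the second. By
Lemma~\ref{lem:reduction}, any further progress on point queries carries over to
segments, down to $O(n^2)$ space and $O(n^2\log n)$ preprocessing time. We do not
know whether a gap can be tested in constant time with near-linear space.

\begin{thebibliography}{99}

\bibitem{AGTZ}
B.~Aronov, L.J.~Guibas, M.~Teichmann, and L.~Zhang.
Visibility queries and maintenance in simple polygons.
{\em Discrete Comput. Geom.}, 27:461--483, 2002.

\bibitem{Bhore}
S.~Bhore, C.-H.~Liu, A.M.~Naredla, Y.~Nekrich, E.~Oh, A.~van Renssen,
F.~Staals, H.~Wang, and J.~Xue.
Visibility queries in simple polygons.
In {\em Proc. 53rd ICALP}, LIPIcs 374, article 33, 2026. arXiv:2605.03334.

\bibitem{BAP}
H.-J.~Boehm, R.~Atkinson, and M.~Plass.
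Ropes: an alternative to strings.
{\em Softw. Pract. Exper.}, 25:1315--1330, 1995.

\bibitem{BLM}
P.~Bose, A.~Lubiw, and J.I.~Munro.
Efficient visibility queries in simple polygons.
{\em Comput. Geom.}, 23:313--335, 2002.

\bibitem{Ch}
B.~Chazelle.
Triangulating a simple polygon in linear time.
{\em Discrete Comput. Geom.}, 6:485--524, 1991.

\bibitem{CW}
D.Z.~Chen and H.~Wang.
Weak visibility queries of line segments in simple polygons.
{\em Comput. Geom.}, 48:443--452, 2015. arXiv:1212.6039.

\bibitem{EGS}
H.~Edelsbrunner, L.J.~Guibas, and J.~Stolfi.
Optimal point location in a monotone subdivision.
{\em SIAM J. Comput.}, 15:317--340, 1986.

\bibitem{EOS}
H.~Edelsbrunner, J.~O'Rourke, and R.~Seidel.
Constructing arrangements of lines and hyperplanes with applications.
{\em SIAM J. Comput.}, 15:341--363, 1986.

\bibitem{GH}
L.J.~Guibas and J.~Hershberger.
Optimal shortest path queries in a simple polygon.
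{\em J. Comput. Syst. Sci.}, 39:126--152, 1989.

\bibitem{GHLST}
L.J.~Guibas, J.~Hershberger, D.~Leven, M.~Sharir, and R.E.~Tarjan.
Linear-time algorithms for visibility and shortest path problems inside
triangulated simple polygons.
{\em Algorithmica}, 2:209--233, 1987.

\bibitem{HS}
J.~Hershberger and S.~Suri.
A pedestrian approach to ray shooting: shoot a ray, take a walk.
{\em J. Algorithms}, 18:403--431, 1995.

\bibitem{Ki}
D.~Kirkpatrick.
Optimal search in planar subdivisions.
{\em SIAM J. Comput.}, 12:28--35, 1983.

\bibitem{NG11}
M.~Nouri Bygi and M.~Ghodsi.
Weak visibility queries in simple polygons.
In {\em Proc. 23rd CCCG}, 2011. Extended version: arXiv:1310.7197.

\bibitem{NG15}
M.~Nouri Bygi and M.~Ghodsi.
Near optimal line segment queries in simple polygons.
{\em J. Discrete Algorithms}, 2015. doi:10.1016/j.jda.2015.10.002.

\end{thebibliography}

\end{document}
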